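# Large-time optimal observation of parabolic systems: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Mazari-Fouquer, Privat and Trélat [1] asserts that, in large time, the optimal observability constant of a parabolic system and its maximizers are determined by the lowest eigenfunctions alone. We show that both assertions are false for the Dirichlet heat equation, on every smooth bounded domain and for every volume fraction. The theorem therefore cannot be proved as stated. We identify the correct limit problem and prove the corrected asymptotics under the original spectral hypothesis alone. For decaying systems the proof consists of three elementary inequalities and gives an explicit exponential error.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be a smooth bounded connected open set and let $L\in(0,1)$. We consider $\partial_ty+A_0y=0$ in $L^2(\Omega;\mathbb C^q)$, whose norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Our standing hypothesis is that of [1].

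**(H₁)** There is an orthonormal basis $(\phi_j)_{j\ge1}$ with $A_0\phi_j=\lambda_j\phi_j$, and the sequence $r_j=\operatorname{Re}\lambda_j$ is nondecreasing and tends to $+\infty$.

Put
$$
\rho=r_1,\quad J_1=\{j:r_j=\rho\},\quad p_0=\#J_1+1,\quad g=r_{p_0}-\rho,\quad \gamma_j=\gamma_j(T)=\int_0^Te^{2r_jt}dt .
$$
Let $\mathcal Y$ be the space of solutions $y=\sum_jc_je^{-\lambda_jt}\phi_j$ with finitely many terms. The admissible densities form the set
$$
\mathcal A=\Big\{a\in L^\infty(\Omega;[0,1]):\int_\Omega a=L|\Omega|\Big\}.
$$
The observability constant and its optimal value are
$$
C_T(a)=\inf_{y\in\mathcal Y\setminus\{0\}}\frac{\int_0^T\!\int_\Omega a|y|^2}{\|y(T)\|^2},\qquad \bar\delta_T=\max_{a\in\mathcal A}C_T(a).
$$
By density, the infimum is the same over all nonzero solutions.

The set $\mathcal A$ is weak-* compact. An infimum of weak-* continuous linear functionals is upper semicontinuous, so it attains its maximum on $\mathcal A$. We write $a_T^\star$ for any maximizer of $C_T$.

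Let $\sigma_1(a)$ be the least eigenvalue of $(\langle a\phi_i,\phi_j\rangle)_{i,j\in J_1}$, and let $\sigma^*=\max_{\mathcal A}\sigma_1$.

We use three classical facts.

* **Bathtub principle** [8, Theorem 1.14]. Let $\Psi\in L^1(\Omega;\mathbb R)$, and choose $\mu$ with $|\{\Psi>\mu\}|\le L|\Omega|\le|\{\Psi\ge\mu\}|$. Then $a\in\mathcal A$ maximizes $\int a\Psi$ if and only if $a=1$ on $\{\Psi>\mu\}$ and $a=0$ on $\{\Psi<\mu\}$, almost everywhere.
* **Lyapunov's convexity theorem.** Given $0\le a\le1$ and finitely many $\psi_k\in L^1(\Omega)$, there is a measurable set $\omega$ with $\int_\omega\psi_k=\int a\psi_k$ for all $k$. In particular, $\sigma^*$ is also the maximum of $\sigma_1$ over the indicator functions in $\mathcal A$.
* **Minimax theorem** [9]. Let $f$ be affine and continuous in each variable on a product $K\times K'$ of convex subsets of topological vector spaces, with $K$ compact. Then $\max_K\inf_{K'}f=\inf_{K'}\max_Kf$.

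### 1.2 Previous results

Two further hypotheses appear in [1].

* **(H₂)** The $\phi_j$ are analytic in $\Omega$.
* **(H_L)** The $\phi_j$, $j\in J_1$, lie in $C^1(\overline\Omega)$ and satisfy a nondegeneracy condition. When $J_1=\{1\}$, it says that $|\nabla|\phi_1|^2|$ is bounded away from zero on the boundary in $\Omega$ of the superlevel set of $|\phi_1|^2$ of measure $L|\Omega|$.

Theorem 1 of [1] makes two assertions as $T\to\infty$.

> **(A)** Under (H₁), $\ \bar\delta_T\sim\gamma_1(T)\,\sigma^*$.
>
> **(B)** Under (H₁), (H₂) and (H_L), $\ \|a_T^\star-\operatorname{argmax}\sigma_1\|_{L^1}=O(e^{-(1-\xi)gT/2})$ for every $\xi>0$.

All references to [1] are to the arXiv version of February 2024. The journal version has the same abstract, but I have not examined its full text. I know of no other proof of these assertions and of no earlier correction.

Privat, Trélat and Zuazua [2] solved the design problem for a *randomized* observability constant, in which cross terms between modes are absent. For the heat equation in large time, their optimal set is determined by the first eigenfunction. Their results are not affected by this paper. Upper and lower bounds for the deterministic control cost in large time are given in [3].

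### 1.3 What is new

**Theorem 1 (both assertions fail).** *Let $A_0=-\Delta$ with Dirichlet conditions. For every $\Omega$ and $L$ as above:*

1. *$\lim_{T\to\infty}\bar\delta_T/\gamma_1(T)<\sigma^*$.*
2. *$\liminf_{T\to\infty}\int_Ba_T^\star>0$ for every ball $B\subset\Omega$.*
3. *$\liminf_{T\to\infty}\|a_T^\star-a_1\|_{L^1}>0$ for any maximizer $a_1$ of $\sigma_1$.*

The functional that replaces $\sigma_1$ is defined as follows. For $y=\sum c_je^{-\lambda_jt}\phi_j$, put $N(y)=\sum_{j\in J_1}|c_j|^2$. **If $\rho>0$**, let
$$
S(a)=\inf\Big\{2\rho\int_0^\infty\!\!\int_\Omega a|y|^2:\ y\in\mathcal Y,\ N(y)=1\Big\}. \tag{1}
$$
The coefficients of the higher modes are free in (1). These modes are negligible in $y(T)$. However, the observation accumulates over times of order one, when they can still partly cancel the lowest modes.

**If $\rho\le0$**, let $S(a)$ be the least eigenvalue of the finite Hermitian matrix $(k_{ij}\langle a\phi_i,\phi_j\rangle)_{i,j\in I}$, where
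$$
\begin{cases}
I=J_1,\quad k_{ij}=\mathbf 1_{\{\lambda_i=\lambda_j\}} &\text{if }\rho=0,\\[2pt]
I=\{j:r_j<0\},\quad k_{ij}=2\rho/(\lambda_i+\bar\lambda_j)&\text{if }\rho<0.
\end{cases} \tag{2}
$$

In every case $S$ is an infimum of weak-* continuous linear functionals, $S(L)=L$, and $S\le1$. Hence
$$
s=\max_{\mathcal A}S\in[L,1].
$$

**Theorem 2 (corrected asymptotics).** *Under (H₁) alone,*
$$
\bar\delta_T\sim\gamma_1(T)\,s\qquad(T\to\infty),
$$
*and every weak-\* cluster point of $a_T^\star$ maximizes $S$. If $\rho>0$, then for every $T>0$,*
$$
s-\varepsilon_T\le\frac{\bar\delta_T}{\gamma_1(T)}\le S(a_T^\star)\le s,
\qquad
\varepsilon_T:=e^{-2\rho T}+\frac{\gamma_1(T)}{L\gamma_{p_0}(T)}=O\big(e^{-2\min(\rho,g)T}\big). \tag{3}
$$

**Corollary 3 (when (A) holds).**

1. *Suppose that $\rho>0$, $J_1=\{1\}$ and $\phi_1\ne0$ almost everywhere. Then $s\le\sigma^*$, and (A) holds if and only if $|\phi_1|$ is constant.*
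2. *Suppose that $\rho=0$ and $\lambda_j=\lambda_1$ for all $j\in J_1$. Then (A) holds. If moreover $\sigma_1$ has a unique maximizer in $\mathcal A$, then $a_T^\star$ converges to it in $L^1$.*

When $\rho>0$, let $X$ be the closure of $\mathcal Y$ in $L^2((0,\infty)\times\Omega)$. It consists of the series $\sum c_je^{-\lambda_jt}\phi_j$ with $\|y\|_X^2=\sum|c_j|^2/(2r_j)<\infty$. The following is our replacement for (B).

**Theorem 4 (maximizers).** *Assume (H₁) and $\rho>0$, and let $n=\#J_1$. There are $\mu\ge0$ and $y_1,\dots,y_n\in X$ with $\sum_kN(y_k)=1$ such that*
$$
\Psi(x)=2\rho\sum_k\int_0^\infty|y_k(t,x)|^2dt \tag{4}
$$
*has the following properties. Every maximizer $a^*$ of $S$ satisfies $\int a^*\Psi=s$, equals $1$ on $\{\Psi>\mu\}$, and equals $0$ on $\{\Psi<\mu\}$. Moreover,*
$$
\int_\Omega|\Psi-\mu|\,|a_T^\star-a^*|\le\varepsilon_T. \tag{5}
$$
*If in addition $|\{|\Psi-\mu|\le\eta\}|\le M\eta$ for all $\eta>0$, then*
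$$
\|a_T^\star-\mathbf 1_{\{\Psi>\mu\}}\|_{L^1}\le2\sqrt{M\varepsilon_T}.
$$

The last conclusion is conditional. For the heat equation I do not know whether its extra hypothesis holds, or whether $S$ has a unique maximizer.

## 2. An explicit counterexample

This section is independent of the rest of the paper. Take $\Omega=(0,\pi)$, $L=\frac12$, and $A_0=-d^2/dx^2$ with Dirichlet conditions. Then $\lambda_j=j^2$ and $\phi_j=\sqrt{2/\pi}\,\sin jx$.

The maximizer of $\sigma_1(a)=\int a\phi_1^2$ is the indicator of $\omega^*=(\pi/4,3\pi/4)$. The derivative of $\phi_1^2$ does not vanish at the endpoints of $\omega^*$, so all three hypotheses of [1] hold. We have
$$
\sigma^*=\int_{\omega^*}\phi_1^2=\frac12+\frac1\pi,\qquad
\int_{\omega^*}\phi_1\phi_3=-\frac1\pi,\qquad
\int_{\omega^*}\phi_3^2=\frac12-\frac1{3\pi}.
$$

Test $C_T(a)$ with $y=e^{-t}\phi_1+\frac12e^{-9t}\phi_3$. Since $\|y(T)\|^2\ge e^{-2T}$, for all $a\in\mathcal A$ and $T>0$ we get
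$$
C_T(a)\le\frac{e^{2T}}2\int_0^\pi aF,\qquad
F=2\int_0^\infty y^2dt=\phi_1^2+\frac15\phi_1\phi_3+\frac1{36}\phi_3^2 .
$$
The identity $\sin3x=\sin x\,(3-4\sin^2x)$ gives $F=\frac2\pi P(\sin^2x)$, where
$$
P(w)=\frac{37}{20}w-\frac{22}{15}w^2+\frac49w^3,\qquad
P'(w)=\frac43\Big(w-\frac{11}{10}\Big)^2+\frac{71}{300}>0 .
$$
Thus $\omega^*$ is also a superlevel set of $F$, and $\int aF\le\int_{\omega^*}F$ for every $a\in\mathcal A$. Since $\gamma_1(T)\sim e^{2T}/2$,
$$
\limsup_{T\to\infty}\frac{\bar\delta_T}{\gamma_1(T)}
\le\sigma^*-\frac1{5\pi}+\frac1{36}\Big(\frac12-\frac1{3\pi}\Big)
=0.765\ldots<0.818\ldots=\sigma^* .
$$
This contradicts (A).

**The faulty step in [1].** Lemma 3 of [1] bounds $\bar\delta_T$ below by $\inf_{\varepsilon\in[0,1]}\psi_{T,\nu,L}(\varepsilon)$, where
$$
\psi_{T,\nu,L}(\varepsilon)=(1-\nu)(1-\varepsilon)\gamma_{p_0}(T)\qquad\text{for }\varepsilon\in(\varepsilon_{\nu,T,L},1].
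$$
This expression decreases to $0$ at $\varepsilon=1$, so the lemma only gives $\bar\delta_T\ge0$. The concluding step of [1] uses its value at the left endpoint, which is its supremum on that interval.

## 3. Proof of Theorem 2

It suffices to prove that $\bar\delta_T/\gamma_1\to s$ and $S(a_T^\star)\to s$, together with (3) when $\rho>0$. The statement on cluster points then follows from the upper semicontinuity of $S$.

For $y\in\mathcal Y$, write $E_a(y)=\int_0^T\!\int_\Omega a|y|^2$. Fix a maximizer $a^*$ of $S$. We keep one idea from [1], which is to mix the candidate maximizer with the constant density. For $\theta>0$,
$$
a_\theta=\frac{a^*+\theta L}{1+\theta}\in\mathcal A,\qquad (1+\theta)E_{a_\theta}=E_{a^*}+\theta LE_1. \tag{6}
$$

### 3.1 The case $\rho>0$

**Upper bound.** Apply the definition of $C_T(a)$ on each interval $[(k-1)T,kT]$ and sum:
$$
\int_0^\infty\!\!\int_\Omega a|y|^2\ge C_T(a)\sum_{k\ge1}\|y(kT)\|^2\ge C_T(a)\,\frac{N(y)}{e^{2\rho T}-1}. \tag{7}
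$$
Hence $C_T(a)\le\gamma_1S(a)$ for all $a\in\mathcal A$. This gives the upper bounds in (3).

**Lower bound.** For $t\ge T$ we have $\|y(t)\|\le e^{-\rho(t-T)}\|y(T)\|$. Splitting the integral in (1) at time $T$ therefore gives
$$
sN(y)\le2\rho E_{a^*}(y)+\|y(T)\|^2. \tag{8}
$$
By orthogonality, $E_1(y)=\sum_j\gamma_j|c_je^{-\lambda_jT}|^2$. Since $\gamma_j\ge\gamma_{p_0}$ for $j\notin J_1$,
$$
\|y(T)\|^2\le e^{-2\rho T}N(y)+E_1(y)/\gamma_{p_0}. \tag{9}
$$
Multiply (9) by $s\gamma_1$ and insert (8). Use $s\le1$ and $2\rho\gamma_1e^{-2\rho T}\le1$. With $\theta=\gamma_1/(L\gamma_{p_0})$, the result is
$$
\gamma_1\,(s-e^{-2\rho T})\,\|y(T)\|^2\le E_{a^*}(y)+\theta LE_1(y)=(1+\theta)E_{a_\theta}(y).
$$
Therefore
$$
\frac{\bar\delta_T}{\gamma_1}\ge\frac{s-e^{-2\rho T}}{1+\theta}\ge s-e^{-2\rho T}-\theta=s-\varepsilon_T. \qquad\square
$$

### 3.2 The case $\rho\le0$

Write $I=\{1,\dots,m\}$. As $T\to\infty$, the ratios $\gamma_i/\gamma_1$ stay bounded for $i\le m$, while $\gamma_{m+1}/\gamma_1\to\infty$. Reverse time and split the solution:
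$$
y(T-t)=\sum_jb_je^{\lambda_jt}\phi_j=u+v,
$$
where $u$ contains the terms $j\le m$. Then $\|y(T)\|^2=\sum|b_j|^2$. Let $U$ and $V$ be the norms of $u$ and $v$ in $L^2((0,T)\times\Omega)$, so that
$$
U^2=\sum_{i\le m}\gamma_i|b_i|^2,\qquad V^2=\sum_{j>m}\gamma_j|b_j|^2 .
$$

**Upper bound.** For $i,j\le m$, direct integration shows that $\gamma_1^{-1}\int_0^Te^{(\lambda_i+\bar\lambda_j)t}dt\to k_{ij}$. Hence, uniformly in $a\in\mathcal A$,
$$
\min_{\sum_{i\le m}|b_i|^2=1}\ \frac1{\gamma_1}\int_0^T\!\!\int_\Omega a|u|^2=S(a)+o(1). \tag{10}
$$
Taking $v=0$ gives $\bar\delta_T/\gamma_1\le S(a_T^\star)+o(1)\le s+o(1)$.

**The cross term.** For real $r\neq0$,
$$
\Big(\int_0^Te^{rt}dt\Big)^2=\frac2r\tanh\Big(\frac{rT}2\Big)\int_0^Te^{2rt}dt\le\min\Big(T,\frac2{|r|}\Big)\int_0^Te^{2rt}dt .
$$
The bound with the factor $T$ also holds for $r=0$.

Let $i\le m<j$ and $\beta=r_{m+1}-r_m>0$. Then $r_i\le0\le r_j$ and $\max(|r_i|,r_j)\ge\beta/2$. Chebyshev's integral inequality for oppositely monotone functions gives
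$$
\Big|\int_0^Te^{(\lambda_i+\bar\lambda_j)t}dt\Big|\le\frac1T\int_0^Te^{r_it}dt\int_0^Te^{r_jt}dt\le2\sqrt{\frac{\gamma_i\gamma_j}{\beta T}} .
$$
Also $\sum_j|\langle a^*\phi_i,\phi_j\rangle|^2\le1$ for each $i$. Applying Cauchy–Schwarz first in $j$ and then in $i$, we get
$$
\Big|\int_0^T\!\!\int_\Omega a^*\,u\cdot\bar v\Big|\le\eta_TUV,\qquad \eta_T=2\sqrt{m/(\beta T)}\to0. \tag{11}
$$

**Lower bound.** Fix $\theta>0$. Use (6), (10), (11), and the inequality $2\eta_TUV\le\frac{2\eta_T^2}{\theta L}U^2+\frac{\theta L}2V^2$. Uniformly in $y$,
$$
\begin{aligned}
(1+\theta)E_{a_\theta}(y)&\ge\int_0^T\!\!\int_\Omega a^*|u|^2-2\eta_TUV+\theta LV^2\\
&\ge\gamma_1\big(s-o(1)\big)\sum_{i\le m}|b_i|^2+\frac{\theta L}2\gamma_{m+1}\sum_{j>m}|b_j|^2 .
\end{aligned}
$$
Since $\gamma_{m+1}/\gamma_1\to\infty$, we obtain $\liminf\bar\delta_T/\gamma_1\ge s/(1+\theta)$. Let $\theta\to0$. Together with the upper bound, this gives both required limits. $\square$

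## 4. Proof of Corollary 3

By Theorem 2, (A) is equivalent to $s=\sigma^*$.

**Part 1.** Test (1) with $e^{-\lambda_1t}\phi_1+ce^{-\lambda_jt}\phi_j$, where $j\ge2$ and $c\in\mathbb C$:
$$
S(a)\le\sigma_1(a)+4\rho\operatorname{Re}\frac{\bar c\,\langle a\phi_1,\phi_j\rangle}{\lambda_1+\bar\lambda_j}+|c|^2 .
$$
Taking $c=0$ gives $S\le\sigma_1$. Taking $c$ small with a suitable phase shows that $S(a)=\sigma_1(a)$ forces $\langle a\phi_1,\phi_j\rangle=0$ for all $j\ge2$. In that case $a\phi_1$ is a multiple of $\phi_1$, so $a\equiv L$.

If $s=\sigma^*$, a maximizer $a^*$ of $S$ satisfies $S(a^*)=\sigma_1(a^*)=\sigma^*$. So the constant $L$ maximizes $\int a|\phi_1|^2$, and the bathtub principle forces $|\phi_1|$ to be constant. Conversely, if $|\phi_1|$ is constant, then $L\le s\le\sigma^*=L$.

**Part 2.** Here $S=\sigma_1$ by (2), so (A) holds. If the maximizer is unique, it is an indicator $\mathbf 1_{\omega^*}$ by Lyapunov's theorem. Theorem 2 gives $a_T^\star\to\mathbf 1_{\omega^*}$ weak-*. The two densities have equal mass, so
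$$
\|a_T^\star-\mathbf 1_{\omega^*}\|_{L^1}=2\int_{\Omega\setminus\omega^*}a_T^\star\to0. \qquad\square
$$

## 5. Proof of Theorem 4

We use a saddle point, as is standard in relaxed actuator design (see [4]).

By truncation, $\mathcal Y$ may be replaced by $X$ in (1). Let $\mathcal K\subset L^1(\Omega)$ be the set of functions of the form (4), over finite families in $X$ of any length with $\sum_kN(y_k)=1$. This set is convex, and $S(a)=\inf_{\Phi\in\mathcal K}\int a\Phi$. By the minimax theorem,
$$
s=\inf_{\Phi\in\mathcal K}\ \max_{a\in\mathcal A}\int_\Omega a\Phi. \tag{12}
$$

*Families of length $n$ suffice in (12).* Mixing the members of a family by a unitary matrix changes neither (4) nor $\sum N(y_k)$. The matrix of their coefficients with indices in $J_1$ has rank at most $n$. We can therefore arrange that $N(y_k)=0$ for $k>n$. Deleting these members can only decrease (4).

*The infimum is attained.* Take a minimizing sequence of $n$-tuples. Testing with $a\equiv L$ shows that it is bounded in $X^n$, so a subsequence converges weakly. The constraint involves finitely many coefficients and passes to the limit. By weak lower semicontinuity, the function $\Psi\in\mathcal K$ associated with the limit satisfies
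$$
S(a)\le\int_\Omega a\Psi\le s\qquad\text{for all }a\in\mathcal A .
$$

Every maximizer $a^*$ of $S$ therefore maximizes $\int a\Psi$, with value $s$. The bathtub principle gives $\mu$ and the stated form of $a^*$. For $a\in\mathcal A$, this form and the equality of masses give
$$
\int_\Omega|\Psi-\mu|\,|a-a^*|=\int_\Omega(\Psi-\mu)(a^*-a)=s-\int_\Omega a\Psi\le s-S(a).
$$
With $a=a_T^\star$, (3) yields (5).

Under the extra hypothesis, $\{\Psi=\mu\}$ is a null set, so $a^*=\mathbf 1_{\{\Psi>\mu\}}$. As in [5] and [1], split $\Omega$ according to whether $|\Psi-\mu|\le\eta$. By (5),
$$
\|a_T^\star-a^*\|_{L^1}\le M\eta+\varepsilon_T/\eta .
$$
Choose $\eta=\sqrt{\varepsilon_T/M}$. $\square$

## 6. Proof of Theorem 1

Now $A_0$ is the Dirichlet operator $-\Delta$, and we take real eigenfunctions. The eigenvalue $\lambda_1>0$ is simple. The function $\phi_1\in C(\overline\Omega)$ is positive in $\Omega$ and zero on $\partial\Omega$. Part 1 thus follows from Theorem 2 and Corollary 3. Parts 2 and 3 follow from the next lemma.

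**Lemma 5.** *For the Dirichlet heat equation, no maximizer of $S$ vanishes almost everywhere on a ball $B\subset\Omega$.*

A maximizer has an extremal solution in $X$, and we show that a density vanishing on a ball has none. This is related to the result of Micu and Zuazua [6] that the adjoint data of minimal-norm boundary controls can lie outside every Sobolev space. The device of adding a variable to produce a harmonic function is familiar from Lebeau and Robbiano [7].

*Proof.* Let $a$ maximize $S$, and suppose that $a=0$ on $B$.

**Step 1: the Euler equation.** Theorem 4 with $n=1$ gives $y=\sum c_je^{-\lambda_jt}\phi_j\in X$ with $|c_1|=1$ and $2\lambda_1\int_0^\infty\!\int_\Omega a|y|^2=s$. We may assume $c_1=1$. The Hermitian form
$$
z\mapsto2\lambda_1\int_0^\infty\!\!\int_\Omega a|z|^2-sN(z)
$$
is nonnegative on $X$ and vanishes at $y$, so $y$ lies in its kernel. Pairing with $e^{-\lambda_kt}\phi_k$ gives
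$$
\int_0^\infty\!\!\int_\Omega a\,y\,e^{-\lambda_kt}\phi_k=\kappa\,\delta_{1k},\qquad \kappa=\frac s{2\lambda_1}>0. \tag{13}
$$
Define $R:X\to L^2(\Omega)$ by
$$
Rz=\int_0^\infty e^{-tA_0}\big(az(t)\big)\,dt .
$$
This operator is bounded because $\|e^{-tA_0}\|\le e^{-\lambda_1t}$. Equation (13) says that $Ry=\kappa\phi_1$.

**Step 2: a harmonic function.** Let
$$
w_j=R(e^{-\lambda_jt}\phi_j)=(A_0+\lambda_j)^{-1}(a\phi_j).
$$
Since $a=0$ on $B$, we have $\Delta w_j=\lambda_jw_j$ in $B$. For $\tau\in\mathbb R$, set
$$
W(\tau)=R\Big(\sum_jc_j\cos(\tau\sqrt{\lambda_j})\,e^{-\lambda_jt}\phi_j\Big)=\sum_jc_j\cos(\tau\sqrt{\lambda_j})\,w_j .
$$
The inner series is orthogonal in $X$ and its coefficients are dominated by those of $y$. So the last series converges in $L^2(\Omega)$, uniformly in $\tau$. Thus $W$ is continuous and even, and
$$
W(0)=\kappa\phi_1,\qquad \sup_\tau\|W(\tau)\|\le\|R\|\,\|y\|_X<\infty. \tag{14}
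$$
Each term $\cos(\tau\sqrt{\lambda_j})\,w_j(x)$ is harmonic in $(\tau,x)\in\mathbb R\times B$. Hence $W$ is harmonic there as a distribution, and real analytic by Weyl's lemma. By continuity in $\tau$, the analytic representative agrees with $W(\tau)$ on $B$ for every $\tau$.

**Step 3: contradiction.** The function
$$
D(\tau,x)=W(\tau,x)-\kappa\cosh(\tau\sqrt{\lambda_1})\,\phi_1(x)
$$
is harmonic on $\mathbb R\times B$, even in $\tau$, and zero at $\tau=0$. Its odd $\tau$-derivatives vanish at $\tau=0$ by parity. Its even ones vanish there because $\partial_\tau^{2k}D=(-\Delta_x)^kD$. By analyticity, $D\equiv0$ on $\mathbb R\times B$. Therefore
$$
\|W(\tau)\|\ge\kappa\cosh(\tau\sqrt{\lambda_1})\,\|\phi_1\|_{L^2(B)}\to\infty\qquad(\tau\to\infty),
$$
which contradicts (14). $\square$

**Part 2.** Suppose that $\int_Ba_T^\star\to0$ along a sequence $T\to\infty$. A weak-* cluster point of this sequence vanishes on $B$, and it maximizes $S$ by Theorem 2. This contradicts Lemma 5.

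**Part 3.** By the bathtub principle, $a_1$ vanishes on $\{\phi_1^2<\mu\}$ for some $\mu$. We have $\mu>0$, since $\phi_1>0$ in $\Omega$ and $L<1$. As $\phi_1=0$ on $\partial\Omega$, this set contains a ball $B$. Then $\|a_T^\star-a_1\|_{L^1}\ge\int_Ba_T^\star$, and part 2 applies. $\square$

Assertion (B) cannot be repaired by choosing another regular limit set. If $|\omega|=L|\Omega|$ and $|\partial\omega|=0$, then $\Omega\setminus\omega$ contains a ball. By part 2, no sequence $a_{T_k}^\star$ with $T_k\to\infty$ converges to $\mathbf 1_\omega$, even weak-*.
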